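\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Claim}[equation]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vac}{|0\rangle}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of Ueda's Theorem on Affine Super Yangians\\ and Rectangular $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ueda proved that the affine super Yangian $Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))$ maps to the universal enveloping algebra of the rectangular $W$-superalgebra $\W^k(\mathfrak{gl}(ml|nl),(l^{(m|n)}))$, with dense image if $k+(l-1)(m-n)\neq0$. We give a short proof of both statements for the same range of parameters. It uses neither the evaluation map nor the coproduct, and it needs no formula for a generator of conformal weight greater than two.
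\end{abstract}

\section{Introduction}
Quantum Drinfeld--Sokolov reduction attaches a vertex superalgebra, the $W$-superalgebra, to a Lie superalgebra and an even nilpotent element (\cite{KRW}, \cite{KW}). Its relations are nonlinear, and in type $A$ Yangians are a useful way to describe them. For finite $W$-algebras this goes back to Ragoucy and Sorba \cite{RS} in the rectangular case and to Brundan and Kleshchev \cite{BK2} in general. The super versions are due to Briot and Ragoucy \cite{BR} and to Peng \cite{Pe}.

In the affine setting, Schiffmann and Vasserot \cite{SV} related the Yangian of $\widehat{\mathfrak{gl}}(1)$ to the principal $W$-algebras in their work on the AGT conjecture. The rectangular case is the following theorem, of which we give a new proof.

\begin{Theorem}[Ueda \cite{U}, Theorem 1.1]\label{t1}
Let $m,n\geq2$ with $m\neq n$, or let $m\geq3$ and $n=0$. For $l\geq2$ and $k\in\mathbb{C}$, put
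\begin{equation*}
\alpha=k+(l-1)(m-n),\qquad\ve_1=\frac{\alpha}{m-n},\qquad\ve_2=-1-\frac{\alpha}{m-n}.
\end{equation*}
There is an algebra homomorphism
\begin{equation*}
\Phi\colon Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))\to\mathcal{U}(\W^k(\mathfrak{gl}(ml|nl),(l^{(m|n)}))),
\end{equation*}
and its image is dense if $\alpha\neq0$.
\end{Theorem}

The proof in \cite{U} compares $\Phi$ with the evaluation map (\cite{Gu}, \cite{K1}, \cite{U2}) and refers to the computations behind that map. It also uses an OPE of two fields of weight two, whose calculation is omitted there. Density rests on a long computation in an appendix, which shows that the fields of weights one and two generate the $W$-superalgebra. Kodera and Ueda \cite{KU} found a second construction of $\Phi$. It requires the coproduct (\cite{GNW}, \cite{U2}), the evaluation map, and the injectivity of the Miura map on completed enveloping algebras. For density it quotes the generation theorem of \cite{U}. For $n=0$, Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ} relate affine Yangians to matrix extended $W_\infty$-algebras through the theory of deformed double current algebras.

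We replace these ingredients by three short arguments.
\begin{enumerate}
\item \emph{Generation.} In each weight $p$, leading terms give all the generators but one. We detect the last one by shifting the Miura map by the $p$-th roots of unity. This turns the question into the evaluation of a power sum (Theorem~\ref{Gen}).
\item \emph{The OPE in weight two.} The $W$-superalgebra embeds in a quotient space in which only the first block column of $\mathfrak{gl}(ml|nl)$ survives. In that quotient the OPE has only a few terms, and none of them is cubic (Lemma~\ref{TT}).
\item \emph{The Yangian relations.} We index modes by pairs of integers, so that the affine node is treated like any other node. One commutator formula (Claim~\ref{C1}) then does most of the work for the relations, and also shows that the closure of the image contains the Heisenberg algebra.
\end{enumerate}
Apart from standard facts on vertex algebras, we quote two results: the finite presentation of the Yangian (Theorem~\ref{Mini}) and the structure theorem of Kac and Wakimoto (Theorem~\ref{KWthm}). Each concerns only one of the two algebras, and the proofs in \cite{U} and \cite{KU} depend on them as well. No result of \cite{U} is assumed.

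Several ingredients are taken from earlier work. The formulas for $\Phi$ are Ueda's, as are the reduction to commuting diagonal elements and the leading term argument in 1. The fields $E$ and $T$ below come from \cite{AM} and \cite{U}. Their OPEs are known (\cite{U}, see also \cite{EP} and \cite{Ra}), and we prove the part that we need. The quotient in 2 is a vertex algebra form of Drinfeld--Sokolov gauge fixing \cite{DS}. Periodic indices are customary for affine Laumon spaces \cite{FFNR}, and our elements $D_i$ imitate the Gauss decomposition of the Yangian of $\mathfrak{gl}(N)$ \cite{BK1}. Proving density by first finding the Heisenberg algebra follows \cite{K2}, \cite{U3} and \cite{U}.

Section 2 fixes the presentation of the Yangian. Section 3 introduces the $W$-superalgebra and proves the generation theorem. Section 4 contains the OPEs. In Section 5 we construct $\Phi$ and prove that its image is dense.

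\section{Affine Super Yangians}
The hypotheses and notation of Theorem~\ref{t1} are in force throughout. We write $|x|$ for the parity of $x$, $[x,y]$ for the supercommutator, and $\{x,y\}=xy+yx$. The symbol $\delta(P)$ is $1$ if $P$ holds and $0$ otherwise.

Put $N=m+n\geq3$. For integers, $\equiv$ means congruence modulo $N$. Let $\sigma_i=1$ for $1\leq i\leq m$ and $\sigma_i=-1$ for $m<i\leq N$, and extend by $\sigma_{i+N}=\sigma_i$. Define two matrices indexed by $\mathbb{Z}/N\mathbb{Z}$ by
\begin{equation*}
a_{jj}=\sigma_j+\sigma_{j+1},\qquad a_{j-1,j}=a_{j,j-1}=-\sigma_j,\qquad m_{j-1,j}=-m_{j,j-1}=-\sigma_j,
\end{equation*}
all other entries being zero. A node $j$ is \emph{odd} if $\sigma_j\neq\sigma_{j+1}$. Under our hypotheses, no two odd nodes are adjacent.

\begin{Definition}[\cite{Gu}, \cite{U2}]
The superalgebra $Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))$ has generators $x^\pm_{i,r},h_{i,r}$ $(i\in\mathbb{Z}/N\mathbb{Z},\ r\geq0)$. The $x^\pm_{i,r}$ at odd nodes are odd, and the remaining generators are even. The relations are
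\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad[h_{i,0},x^\pm_{j,r}]=\pm a_{ij}x^\pm_{j,r},\\
[y_{i,r+1},x^\pm_{j,s}]-[y_{i,r},x^\pm_{j,s+1}]=\pm a_{ij}\frac{\ve_1+\ve_2}{2}\{y_{i,r},x^\pm_{j,s}\}-m_{ij}\frac{\ve_1-\ve_2}{2}[y_{i,r},x^\pm_{j,s}]\quad(y=h,\ x^\pm),\\
\sum_{w\in\mathfrak{S}_{1+|a_{ij}|}}[x^\pm_{i,r_{w(1)}},[\dots,[x^\pm_{i,r_{w(1+|a_{ij}|)}},x^\pm_{j,s}]\dots]]=0\quad(i\neq j),\\
[x^\pm_{i,r},x^\pm_{i,s}]=0,\qquad[[x^\pm_{i-1,r},x^\pm_{i,0}],[x^\pm_{i,0},x^\pm_{i+1,s}]]=0\quad(i\text{ an odd node}).
\end{gather*}
\end{Definition}

\begin{Theorem}[\cite{Gu}, Proposition 2.1, and \cite{GNW} for $n=0$; \cite{U2}, Theorem 1.1, for $n\geq2$]\label{Mini}
Put $\tilde h_{i,1}=h_{i,1}-\frac{\ve_1+\ve_2}{2}h_{i,0}^2$. The superalgebra $Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))$ is presented by the generators $x^\pm_{i,r},h_{i,r}$ with $r\in\{0,1\}$ and the relations
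\begin{gather}
[h_{i,r},h_{j,s}]=0,\label{R1}\\
[x^+_{i,0},x^-_{j,0}]=\delta_{ij}h_{i,0},\qquad[h_{i,0},x^\pm_{j,r}]=\pm a_{ij}x^\pm_{j,r},\label{R2}\\
[x^+_{i,1},x^-_{j,0}]=\delta_{ij}h_{i,1}=[x^+_{i,0},x^-_{j,1}],\label{R3}\\
[\tilde h_{i,1},x^\pm_{j,0}]=\pm a_{ij}\Big(x^\pm_{j,1}-m_{ij}\frac{\ve_1-\ve_2}{2}x^\pm_{j,0}\Big),\label{R4}\\
[x^\pm_{i,1},x^\pm_{j,0}]-[x^\pm_{i,0},x^\pm_{j,1}]=\pm a_{ij}\frac{\ve_1+\ve_2}{2}\{x^\pm_{i,0},x^\pm_{j,0}\}-m_{ij}\frac{\ve_1-\ve_2}{2}[x^\pm_{i,0},x^\pm_{j,0}],\label{R5}\\
(\ad x^\pm_{i,0})^{1+|a_{ij}|}(x^\pm_{j,0})=0\quad(i\neq j),\label{R6}\\
[x^\pm_{i,0},x^\pm_{i,0}]=0,\qquad[[x^\pm_{i-1,0},x^\pm_{i,0}],[x^\pm_{i,0},x^\pm_{i+1,0}]]=0\quad(i\text{ an odd node}).\label{R7}
\end{gather}
\end{Theorem}

\begin{Remark}
Our matrix $(m_{ij})$ is that of \cite{U2} and of \cite[Section 2.1]{K1}, where the case $n=0$ of Theorem~\ref{Mini} is stated in this form. In the matrix printed in \cite{U} the conditions $i=j\pm1$ are interchanged. The change of generators used in that paper corresponds to the convention above.
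\end{Remark}

\section{Generators of rectangular $W$-superalgebras}
In a vertex superalgebra, $u_{(q)}v$ denotes the $q$-th product, $uv$ stands for $u_{(-1)}v$, $\vac$ is the vacuum, and $\partial$ is the translation operator.

Let $\g=\mathfrak{gl}(m|n)$, with matrix units $e_{ij}$, so that $\str e_{ij}=\delta_{ij}\sigma_i$. Identify $\mathfrak{gl}(ml|nl)$ with $\g\otimes\mathfrak{gl}(l)$. For $x\in\g$ write $x^{r,s}=x\otimes e_{rs}$ and $x^r=x^{r,r}$. The nilpotent element is $1\otimes f$, where $f=\sum_re_{r+1,r}$. As in \cite[Section 5]{U}, the invariant form is $k\str(uv)+\str(u)\str(v)$.

Let $\mathfrak{b}$ be the span of the $x^{r,s}$ with $r\geq s$. The reduction equips $\mathfrak{b}$ with a shifted form $\kappa$. The $x^{r,s}$ with $r>s$ lie in its radical, and
\begin{equation*}
\kappa(x^r,y^s)=\delta_{rs}\kappa_0(x,y),\qquad\kappa_0(x,y)=\alpha\str(xy)+\str(x)\str(y).
\end{equation*}
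Let $V=V^\kappa(\mathfrak{b})\cong U(\mathfrak{b}[t^{-1}]t^{-1})$ be the universal affine vertex superalgebra. We regard $\mathfrak{b}$ as a subspace of $V$, so that $u_{(0)}v=[u,v]$ and $u_{(1)}v=\kappa(u,v)\vac$ for $u,v\in\mathfrak{b}$.

The space $V$ has two gradings. The vector $x^{r,s}$ has \emph{depth} $r-s$ and \emph{weight} $r-s+1$. Depth is additive under all products. If $u,v$ have weights $p,p'$, then $u_{(q)}v$ has weight $p+p'-q-1$.

The BRST complex also contains ghosts $\psi^{r,s}_{ij}$ $(l\geq r>s\geq1)$ of parity $|e_{ij}|+1$. For all other $(r,s)$ we put $\psi^{r,s}_{ij}=0$. The differential $d_0$ is an odd derivation which commutes with $\partial$, and on $V$ it is given by
\begin{align}
d_0e^{r,s}_{ij}&=\sum_{a=1}^N(-1)^{|e_{ia}||e_{aj}|}\Big(\sigma_i\sigma_j\sum_{s\leq q<r}e^{q,s}_{aj}\psi^{r,q}_{ia}-\sum_{s<q\leq r}\psi^{q,s}_{aj}e^{r,q}_{ia}\Big)\nonumber\\
&\quad+\sigma_i\big(\alpha\,\partial\psi^{r,s}_{ij}+\psi^{r+1,s}_{ij}-\psi^{r,s-1}_{ij}\big).\label{d0}
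\end{align}
For $n=0$ this is the formula of \cite{AM}. In general it is the formula of \cite[Section 3]{U}, with misprints in the ranges of the indices and in the sign of the last term corrected.

\begin{Definition}[\cite{KRW}, \cite{KW}]
The rectangular $W$-superalgebra $\W=\W^k(\mathfrak{gl}(ml|nl),(l^{(m|n)}))$ is the kernel of $d_0$ in $V$. Its subspace of weight $p$ is denoted by $\W_p$.
\end{Definition}

The centralizer of $1\otimes f$ is $\mathfrak{z}=\bigoplus_{p=1}^l\g\otimes f^{p-1}$. The structure theorem of Kac and Wakimoto takes the following form. It is stated in \cite{KW} for simple Lie superalgebras. It applies here because $\mathfrak{gl}(ml|nl)=\mathfrak{sl}(ml|nl)\oplus\mathbb{C}1$, and the centre only contributes a tensor factor freely generated by one field.

\begin{Theorem}[\cite{KW}, Theorem 4.1]\label{KWthm}
There are even linear maps $W^{(p)}\colon\g\to\W_p$ $(1\leq p\leq l)$ of the form
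\begin{equation*}
W^{(p)}(x)=x\otimes f^{p-1}+(\text{terms of smaller depth})
\end{equation*}
such that the PBW monomials in the operators $W^{(p)}(e_{ij})_{(-q)}$, $q\geq1$, applied to $\vac$, form a basis of $\W$.
\end{Theorem}

We need explicit vectors only in weights one and two. Define linear maps $E,T\colon\g\to V$ by
\begin{align}
E(e_{ij})=E_{ij}&=\sum_{r=1}^le^r_{ij},\nonumber\\
T(e_{ij})=T_{ij}&=\sum_{r=1}^{l-1}e^{r+1,r}_{ij}+\sum_{r>s}\sum_{a=1}^N\sigma_ae^r_{ia}e^s_{aj}+\alpha\sum_{r=1}^l(r-1)\partial e^r_{ij}.\label{defT}
\end{align}
In \cite{U} these vectors are called $W^{(1)}_{j,i}$ and $W^{(2)}_{j,i}$.

\begin{Lemma}
The vectors $E_{ij}$ and $T_{ij}$ belong to $\W$. In particular $\W_1=E(\g)$.
\end{Lemma}
\begin{proof}
By \eqref{d0} we have $d_0e^r_{ij}=\sigma_i(\psi^{r+1,r}_{ij}-\psi^{r,r-1}_{ij})$. These terms telescope, so
\begin{equation*}
d_0E_{ij}=0,\qquad\sum_{s=1}^{r-1}d_0e^s_{aj}=\sigma_a\psi^{r,r-1}_{aj},\qquad\sum_{r=s+1}^ld_0e^r_{ia}=-\sigma_i\psi^{s+1,s}_{ia}.
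\end{equation*}
Write $e^r_{ia}e^s_{aj}=(-1)^{|e_{ia}||e_{aj}|}e^s_{aj}e^r_{ia}$. Then $d_0$ sends the last two sums in \eqref{defT} to
\begin{equation*}
\sum_{r,a}(-1)^{|e_{ia}||e_{aj}|}\big(\psi^{r+1,r}_{aj}e^{r+1}_{ia}-\sigma_i\sigma_je^r_{aj}\psi^{r+1,r}_{ia}\big)-\sigma_i\alpha\sum_r\partial\psi^{r+1,r}_{ij}.
\end{equation*}
By \eqref{d0} this equals $-\sum_rd_0e^{r+1,r}_{ij}$.
\end{proof}

\begin{Theorem}\label{Gen}
If $\alpha\neq0$, the vertex superalgebra $\W$ is generated by $E(\g)$ and $T(\mathfrak{sl}(m|n))$.
\end{Theorem}
\begin{proof}
For $p\geq2$, consider the subspace
\begin{equation*}
\mathcal{K}_p=\sum_{x\in\mathfrak{sl}(m|n)}T(x)_{(0)}\W_{p-1}+\partial\W_{p-1}+\sum_{0<q<p}\W_q\W_{p-q}\subset\W_p.
\end{equation*}
The PBW monomials of weight $p$ other than the $W^{(p)}(e_{ij})$ lie in $\mathcal{K}_p$, and they involve only depths smaller than $p-1$. In particular $\mathcal{K}_p=\W_p$ for $p>l$. For $p\leq l$, the component of depth $p-1$ of $T(x)_{(0)}W^{(p-1)}(y)$ is $[x,y]\otimes f^{p-1}$. Hence $\mathcal{K}_p$ contains $W^{(p)}(\mathfrak{sl}(m|n))$, and it has codimension at most one in $\W_p$.

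Recall that $\sigma_1=\sigma_2=1$. Define $u_q,w_q\in\W_q$ by
\begin{equation*}
u_1=E_{12},\qquad u_{q+1}=-\tfrac12(T_{11}-T_{22})_{(0)}u_q,\qquad w_q=-(T_{21})_{(1)}u_q.
\end{equation*}
The theorem follows by induction on the weight once we know that
\begin{equation}\label{codim}
\W_p=\mathcal{K}_p+\mathbb{C}w_p\qquad(2\leq p\leq l).
\end{equation}
We prove \eqref{codim} by induction on $p$. Let $z_1,\dots,z_p$ be the $p$-th roots of unity, and put $z_r=0$ for $p<r\leq l$. Since the supertrace vanishes on commutators, the assignment
\begin{equation*}
\mu(x^r)=x^r+z_r\str(x)\vac,\qquad\mu(x^{r,s})=0\quad(r>s)
\end{equation*}
respects the OPEs. It therefore defines a homomorphism $\mu\colon V\to V^\kappa(\g^{\oplus l})$.

Let $\mu_0(v)\in\mathbb{C}$ and $\mu_1(v)\in\g^{\oplus l}$ be the components of $\mu(v)$ of weights $0$ and $1$. Nonnegative products with the vacuum vanish, so a comparison of weights gives
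\begin{gather}
\mu_0(uv)=\mu_0(u)\mu_0(v),\qquad\mu_0(\partial v)=0,\qquad\mu_0(u_{(0)}v)=0,\label{mu1}\\
\mu_1(u_{(0)}v)=[\mu_1(u),\mu_1(v)],\qquad\mu_0(u_{(1)}v)=\kappa(\mu_1(u),\mu_1(v)).\label{mu2}
\end{gather}
As $\sum_rz_r=0$, we have $\mu(E(x))=\sum_rx^r$ and $\mu_1(T(x))=\sum_{r\neq s}z_sx^r=-\sum_rz_rx^r$. By \eqref{mu2},
\begin{equation*}
\mu_1(u_q)=\sum_rz_r^{q-1}e^r_{12},\qquad\mu_0(w_q)=\alpha\sum_rz_r^q.
\end{equation*}
Thus $\mu_0$ vanishes on $\W_1$ and on $w_q$ for $q<p$. By \eqref{mu1} and the induction hypothesis, it vanishes successively on $\W_2,\dots,\W_{p-1}$, and then on $\mathcal{K}_p$. But $\mu_0(w_p)=p\alpha\neq0$. So $w_p\notin\mathcal{K}_p$, which proves \eqref{codim}.
\end{proof}

\section{OPEs of the fields of weights one and two}
We begin with the facts that we use about the universal enveloping algebra $\mathcal{U}(\W)$ of \cite{FZ} and \cite{MNT}. It is a $\mathbb{Z}$-graded superalgebra, complete and separated in each degree, with continuous multiplication. A dense subalgebra is generated by the modes $vt^a$ $(v\in\W,\ a\in\mathbb{Z})$. They satisfy $\vac t^a=\delta_{a,-1}$, $(\partial v)t^a=-a\,vt^{a-1}$ and
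\begin{gather}
[ut^a,vt^b]=\sum_{q\geq0}\binom aq(u_{(q)}v)t^{a+b-q},\label{B1}\\
(u_{(a)}v)t^b=\sum_{q\geq0}(-1)^q\binom aq\big(ut^{a-q}\,vt^{b+q}-(-1)^{a+|u||v|}vt^{a+b-q}\,ut^q\big).\label{B2}
\end{gather}
For $v\in\W_p$, the element $v(s)=vt^{s+p-1}$ has degree $s$. A series $\sum_qy_qy'_q$ of fixed total degree converges, in any order, if $\deg y'_q\to+\infty$. We have $(\partial v)(0)=-p\,v(0)$, and for $u\in\W_1$ the relation \eqref{B2} gives
\begin{align}
(uv)(0)&=\sum_{s\geq1}u(-s)v(s)+(-1)^{|u||v|}\sum_{s\geq0}v(-s)u(s),\label{Z1}\\
((\partial u)v)(0)+(uv)(0)&=\sum_{s\geq1}s\big(u(-s)v(s)-(-1)^{|u||v|}v(-s)u(s)\big).\label{Z2}
\end{align}
Define linear maps $\E,\T\colon\g[t^{\pm1}]\to\mathcal{U}(\W)$ by $\E(xt^s)=E(x)t^s$ and $\T(xt^s)=T(x)t^{s+1}$.

\begin{Lemma}\label{ET}
For $x,y\in\g$ and $s,u\in\mathbb{Z}$,
\begin{align*}
[\E(xt^s),\E(yt^u)]&=\E([x,y]t^{s+u})+ls\,\delta_{s+u,0}\,\kappa_0(x,y),\\
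[\E(xt^s),\T(yt^u)]&=\T([x,y]t^{s+u})+(l-1)s\,\E\big((\alpha xy+\str(x)y)t^{s+u}\big)+\gamma,
\end{align*}
where $xy$ is the matrix product and $\gamma$ is a scalar which vanishes if $s=0$ or $u=0$.
\end{Lemma}
\begin{proof}
The first formula is immediate from \eqref{B1}. The map $e_{ij}\mapsto\sum_a\sigma_ae_{ia}\otimes e_{aj}$ is $\g$-equivariant, so $E(x)_{(0)}T(y)=T([x,y])$.

Let $y=e_{ij}$. The operator $E(x)_{(1)}$ kills $y^{r+1,r}$ and sends $\partial y^r$ to $[x,y]^r$. For $r>q$ it sends $\sum_a\sigma_ae^r_{ia}e^q_{aj}$ to
\begin{equation*}
\alpha(xy)^q+(-1)^{|x||y|}\alpha(yx)^r+\str(x)(y^r+y^q).
\end{equation*}
When we sum as in \eqref{defT}, the terms $(yx)^r$ cancel, and $E(x)_{(1)}T(y)=(l-1)E(\alpha xy+\str(x)y)$. Finally, $E(x)_{(2)}T(y)$ has weight zero, so it contributes a multiple of $\binom s2\delta_{s+u,0}$ to \eqref{B1}. The higher products vanish.
\end{proof}

For the OPE of two fields of weight two, we pass to a quotient of $V$. Let $\mathfrak{a}\subset\mathfrak{b}$ be the subalgebra spanned by the $x^{r,s}$ with $r\geq s\geq2$, and put
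\begin{equation*}
\mathcal{N}=\sum_{y\in\mathfrak{a},\ q\geq1}y_{(-q)}V.
\end{equation*}
We write $u\simeq v$ if $u-v\in\mathcal{N}$.

\begin{Lemma}\label{gauge}
We have $\W\cap\mathcal{N}=0$.
\end{Lemma}
\begin{proof}
Looking at the first block column, we see that $\mathfrak{b}=\mathfrak{a}\oplus\mathfrak{z}$. The PBW theorem then gives $V=\mathcal{N}\oplus U(\mathfrak{z}[t^{-1}]t^{-1})$, and both summands are graded by depth. The components of highest depth of the basis vectors in Theorem~\ref{KWthm} form a PBW basis of the second summand. So the component of highest depth of a nonzero vector of $\W$ is a nonzero vector of that summand.
\end{proof}

\begin{Lemma}\label{TT}
Let $1\leq i,j\leq N$ with $i\neq j$, and put $\beta=(l-1)\alpha$. There is $y\in\g$ such that
\begin{align*}
(T_{ii})_{(0)}T_{jj}&=\sigma_iE_{ji}T_{ij}-\sigma_jE_{ij}T_{ji}-\sigma_i\partial T_{jj}+\beta\sigma_i(\partial E_{ji})E_{ij}+(l-1)(\partial E_{ii})E_{jj}+\tfrac12\partial^2E(y),\\
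(T_{ii})_{(1)}T_{jj}&=-\sigma_jT_{ii}-\sigma_iT_{jj}+\beta\sigma_iE_{ji}E_{ij}+(l-1)E_{ii}E_{jj}+\partial E(y).
\end{align*}
\end{Lemma}
\begin{proof}
Put $A_{bc}=e^1_{bc}$, $B_{bc}=\sum_{r\geq2}e^r_{bc}$ and $F_{bc}=e^{2,1}_{bc}$. Then
\begin{equation*}
T_{bc}=F_{bc}+P_{bc}+R_{bc},\qquad P_{bc}=\sum_a\sigma_aB_{ba}A_{ac},
\end{equation*}
where $R_{bc}$ lies in the vertex subalgebra $V(\mathfrak{a})$ generated by $\mathfrak{a}$. The modes of the $A_{bc}$ supercommute with those of $V(\mathfrak{a})$. The space $\mathcal{N}$ is stable under $\partial$, under all modes of the $A_{bc}$, and under the $(B_{bc})_{(0)}$. It contains every vector of positive weight in $V(\mathfrak{a})$. In particular,
\begin{equation}\label{red}
T_{bc}\simeq F_{bc},\qquad(E_{bc})_{(-s)}v\simeq(A_{bc})_{(-s)}v\quad(s\geq1,\ v\in V).
\end{equation}
We compute the action on $T_{jj}$ of each of the three summands of $T_{ii}$.

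\emph{The summand $F_{ii}$.} Let $q\geq0$. Since $e_{ii}e_{jj}=e_{jj}e_{ii}=0$, the operator $(F_{ii})_{(q)}$ kills the linear terms of $T_{jj}$. For $r>s$ we have $e^r_{ja}\in\mathfrak{a}$, and so
\begin{equation*}
(F_{ii})_{(q)}(e^r_{ja}e^s_{aj})\simeq[F_{ii},e^r_{ja}]_{(q-1)}e^s_{aj}=-\delta_{r,2}\delta_{ai}(F_{ji})_{(q-1)}A_{ij}.
\end{equation*}
Hence $(F_{ii})_{(q)}T_{jj}\simeq-\sigma_i(F_{ji})_{(q-1)}A_{ij}$, and $(F_{ii})_{(q)}R_{jj}\simeq0$.

\emph{The summand $R_{ii}$.} From now on $q\in\{0,1\}$. The last congruence with $i$ and $j$ exchanged, together with skew-symmetry, gives $(R_{ii})_{(q)}F_{jj}\simeq0$. The vectors $(R_{ii})_{(q)}B_{ja}$ and $(R_{ii})_{(q)}R_{jj}$ lie in $V(\mathfrak{a})$ and have positive weight. Hence $(R_{ii})_{(q)}T_{jj}\simeq0$.

\emph{The summand $P_{ii}$.} We have $(P_{ii})_{(q)}=\sigma_i\sum_a\sum_{s\in\mathbb{Z}}(A_{ai})_{(q-1-s)}(B_{ia})_{(s)}$. On $T_{jj}$, the terms with $s<0$ give vectors in $\mathcal{N}$, and those with $s>2$ give zero. For the remaining values of $s$,
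\begin{equation*}
(B_{ia})_{(0)}T_{jj}\simeq\delta_{aj}F_{ij},\quad(B_{ia})_{(1)}T_{jj}\simeq\delta_{aj}\beta A_{ij}+\delta_{ai}(l-1)\sigma_iA_{jj},\quad(B_{ia})_{(2)}T_{jj}=\gamma_a\vac
\end{equation*}
with scalars $\gamma_a$.

Put $y=\sigma_i\sum_a\gamma_ae_{ai}$. Adding the three contributions, we get
\begin{align*}
(T_{ii})_{(q)}T_{jj}&\simeq\sigma_i(A_{ji})_{(q-1)}F_{ij}-\sigma_i(F_{ji})_{(q-1)}A_{ij}\\
&\quad+\beta\sigma_i(A_{ji})_{(q-2)}A_{ij}+(l-1)(A_{ii})_{(q-2)}A_{jj}+(y^1)_{(q-3)}\vac.
\end{align*}
The first two terms on the right equal $\sigma_iA_{ji}F_{ij}-\sigma_jA_{ij}F_{ji}-\sigma_i\partial F_{jj}$ for $q=0$, and $-\sigma_jF_{ii}-\sigma_iF_{jj}$ for $q=1$. By \eqref{red}, the two asserted identities hold modulo $\mathcal{N}$. Both sides of each lie in $\W$, so Lemma~\ref{gauge} completes the proof.
\end{proof}

\section{The homomorphism from the Affine Super Yangian}
Write each integer as $a=\bar a+N\nu(a)$ with $1\leq\bar a\leq N$. For all $a,b\in\mathbb{Z}$, put
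\begin{equation*}
e_{ab}=e_{\bar a\bar b}\,t^{\nu(b)-\nu(a)}\in\g[t^{\pm1}],\qquad\E_{ab}=\E(e_{ab}),\qquad\T_{ab}=\T(e_{ab}).
\end{equation*}
Then $e_{a+N,b+N}=e_{ab}$ and $e_{ab}e_{bc}=e_{ac}$, while $e_{ab}e_{cd}=0$ unless $b\equiv c$. For $b,c,i,q\in\mathbb{Z}$, define
\begin{gather*}
S^q_{bc}=\T_{bc}-\sum_{a<q}\sigma_a\E_{ba}\E_{ac},\qquad Q_i=\sum_{a<i}\sigma_a\E_{ia}\E_{ai},\qquad K_i=\E_{ii},\\
D_i=S^i_{ii}=\T_{ii}-Q_i,\qquad J_i=D_i-\frac{\sigma_i}{2}K_i^2+\alpha\nu(i)K_i.
\end{gather*}
The series converge, since $\deg\E_{ac}\to+\infty$ as $a\to-\infty$. The elements $Q_i$, $K_i$ and $D_i$ depend only on $i$ modulo $N$. For $j\in\mathbb{Z}$, put $s_j=\nu(j+1)-\nu(j)$ and
\begin{gather*}
x^+_j=\E_{j,j+1},\qquad x^-_j=\sigma_j\E_{j+1,j},\qquad h_j=[x^+_j,x^-_j]=\sigma_jK_j-\sigma_{j+1}K_{j+1}+l\alpha s_j,\\
X^+_j=S^{j+1}_{j,j+1}+\alpha\nu(j)x^+_j,\qquad X^-_j=\sigma_jS^{j+1}_{j+1,j}+\alpha\big(\nu(j)-(l-1)s_j\big)x^-_j.
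\end{gather*}
Finally, define $\rho_j$ by $\rho_0=0$ and $\rho_j-\rho_{j-1}=\sigma_j$. Then $\rho_{j+N}=\rho_j+m-n$ and $X^\pm_{j+N}=X^\pm_j+\alpha x^\pm_j$. The condition $\ve_1=\alpha/(m-n)$ therefore ensures that $X^\pm_j-\ve_1\rho_jx^\pm_j$ depends only on $j$ modulo $N$.

\begin{Theorem}\label{Main}
There is an algebra homomorphism $\Phi\colon Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))\to\mathcal{U}(\W)$ such that
\begin{equation*}
\Phi(x^\pm_{j,0})=x^\pm_j,\qquad\Phi(x^\pm_{j,1})=X^\pm_j-\ve_1\rho_jx^\pm_j,\qquad\Phi(h_{j,r})=[\Phi(x^+_{j,r}),x^-_j]\quad(r=0,1).
\end{equation*}
\end{Theorem}
\begin{proof}
We prove three claims and then read off the relations of Theorem~\ref{Mini}.

\begin{Claim}\label{C1}
Let $b\neq c$. Put $s=\nu(c)-\nu(b)$ and $\theta_p=\delta(p>b)-\delta(p>c)$. Then
\begin{align*}
[D_i,\E_{bc}]&=\delta(b\equiv i)S^b_{bc}-\delta(c\equiv i)S^c_{bc}-\sigma_i\sum_{p\equiv i}\theta_p(\E_{bp}\E_{pc}-\E_{bc})\\
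&\quad+\alpha s\big(l\,\delta(\max(b,c)\equiv i)-(l-1)\delta(c\equiv i)\big)\E_{bc}.
\end{align*}
\end{Claim}
\begin{proof}
Put $Z=s\sigma_b\,\delta(b\equiv c)\,\E(e_{ii}t^s)$. By Lemma~\ref{ET},
\begin{equation}\label{TE}
[\T_{ii},\E_{bc}]=\big(\delta(b\equiv i)-\delta(c\equiv i)\big)\T_{bc}-(l-1)\alpha s\,\delta(c\equiv i)\E_{bc}-(l-1)Z.
\end{equation}
Next, we expand
\begin{equation*}
[Q_i,\E_{bc}]=\sum_{a<i}\sigma_a\big(\E_{ia}[\E_{ai},\E_{bc}]+(-1)^{|e_{ai}||e_{bc}|}[\E_{ia},\E_{bc}]\E_{ai}\big)
\end{equation*}
by the same lemma. There are three kinds of terms.

(i) The matrix products $e_{ai}e_{bc}$ and $e_{bc}e_{ia}$ contribute
\begin{equation*}
\delta(b\equiv i)\sum_{a<b}\sigma_a\E_{ba}\E_{ac}-\delta(c\equiv i)\sum_{a<c}\sigma_a\E_{ba}\E_{ac}.
\end{equation*}

(ii) The products $e_{ia}e_{bc}$ and $e_{bc}e_{ai}$ are nonzero for $a\equiv b$ and $a\equiv c$, respectively. Translate the pair $(a,i)$ by a multiple of $N$ to $(b,p)$, respectively $(c,p)$. The condition $a<i$ becomes $p>b$, respectively $p>c$. The contribution is the finite sum
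\begin{equation*}
\sigma_i\sum_{p\equiv i}\theta_p(-1)^{|e_{bp}||e_{pc}|}\E_{pc}\E_{bp}=\sigma_i\sum_{p\equiv i}\theta_p(\E_{bp}\E_{pc}-\E_{bc})+Z.
\end{equation*}
Here we used $[\E_{bp},\E_{pc}]=\E_{bc}-\delta(b\equiv c)\sigma_b\sigma_i\E(e_{ii}t^s)$, and $\sum_{p\equiv i}\theta_p=s$ when $b\equiv c$.

(iii) The central terms come from the two summands of $\kappa_0$. The first summand contributes only if $e_{ai}=e_{cb}$ or $e_{ia}=e_{cb}$. For $a<i$, this means $c<b\equiv i$ or $b<c\equiv i$. The second summand contributes only if $b\equiv c$ and $a=i-|s|N$. The total is
\begin{equation*}
-l\alpha s\,\delta(\max(b,c)\equiv i)\E_{bc}-lZ.
\end{equation*}

Now subtract (i)--(iii) from \eqref{TE}. The coefficient of $Z$ is $-(l-1)-1+l=0$, and the remaining terms are those of the claim.
\end{proof}

\begin{Claim}\label{C2}
For all $i$ and $j$ we have $[D_i,D_j]=0$.
\end{Claim}
\begin{proof}
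We may assume $1\leq j<i\leq N$. We compute the three terms of
\begin{equation*}
[D_i,D_j]=[\T_{ii},\T_{jj}]-[D_i,Q_j]-[Q_i,\T_{jj}].
\end{equation*}
Recall that $\beta=(l-1)\alpha$. For $a<j$, Claim~\ref{C1} reads
\begin{align*}
[D_i,\E_{ja}]&=-\delta(a\equiv i)\big(S^a_{ja}+\beta\nu(a)\E_{ja}\big)+\sigma_i\sum_{p\equiv i,\ a<p<j}(\E_{jp}\E_{pa}-\E_{ja}),\\
[D_i,\E_{aj}]&=\delta(a\equiv i)S^a_{aj}-\sigma_i\sum_{p\equiv i,\ a<p<j}(\E_{ap}\E_{pj}-\E_{aj}).
\end{align*}
Insert these into $[D_i,Q_j]=\sum_{a<j}\sigma_a([D_i,\E_{ja}]\E_{aj}+\E_{ja}[D_i,\E_{aj}])$. The terms $\E_{ja}\E_{aj}$ coming from the two sums over $p$ cancel. The cubic terms are
\begin{equation*}
\sigma_q\sigma_i\E_{jq}\E_{qp}\E_{pj}\quad\text{and}\quad\sigma_q\sigma_i\E_{jp}\E_{pq}\E_{qj}\qquad(q<p<j,\ p\equiv i).
\end{equation*}
Each arises once from $S^a$, with $a=p$, and once with the opposite sign from a sum over $p$, with $a=q$. These families are summable, because each term ends in a factor or a product of two factors of degree $-\nu(q)$, and there are finitely many $p$ for each $q$. So the cubic terms cancel too. Only the terms with $a=i-sN$, $s\geq1$, remain:
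\begin{equation}\label{DQ}
[D_i,Q_j]=\sigma_i\sum_{s\geq1}\big(E_{ji}(-s)T_{ij}(s)-T_{ji}(-s)E_{ij}(s)+\beta sE_{ji}(-s)E_{ij}(s)\big).
\end{equation}

Put $\Theta=\sum_{s\geq1}s\big(E_{ii}(-s)E_{jj}(s)-E_{jj}(-s)E_{ii}(s)\big)$. By Lemma~\ref{ET}, only the terms of $Q_i$ with $a\equiv j$ or $a\equiv i$ contribute to $[Q_i,\T_{jj}]$, and
\begin{equation}\label{QT}
[Q_i,\T_{jj}]=\sigma_j\sum_{s\geq0}\big(T_{ij}(-s)E_{ji}(s)-E_{ij}(-s)T_{ji}(s)-\beta sE_{ij}(-s)E_{ji}(s)\big)+(l-1)\Theta.
\end{equation}

By \eqref{B1}, $[\T_{ii},\T_{jj}]$ is the sum of the modes of degree zero of the two vectors in Lemma~\ref{TT}. The terms containing $y$ cancel, and \eqref{Z1} and \eqref{Z2} give
\begin{align*}
[\T_{ii},\T_{jj}]&=\sum_{s\geq1}\big(\sigma_iE_{ji}(-s)T_{ij}(s)-\sigma_jE_{ij}(-s)T_{ji}(s)\big)\\
&\quad+\sum_{s\geq0}\big(\sigma_jT_{ij}(-s)E_{ji}(s)-\sigma_iT_{ji}(-s)E_{ij}(s)\big)+\sigma_i\T_{jj}-\sigma_j\T_{ii}\\
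&\quad+\beta\sum_{s\geq1}s\big(\sigma_iE_{ji}(-s)E_{ij}(s)-\sigma_jE_{ij}(-s)E_{ji}(s)\big)+(l-1)\Theta.
\end{align*}
Subtracting \eqref{DQ} and \eqref{QT} removes every term with $s\geq1$. We are left with
\begin{equation*}
[D_i,D_j]=\sigma_j[\E_{ij},\T_{ji}]+\sigma_i\T_{jj}-\sigma_j\T_{ii},
\end{equation*}
which is zero by Lemma~\ref{ET}.
\end{proof}

\begin{Claim}\label{C3}
We have $[J_i,x^\pm_j]=0$ unless $i\equiv j$ or $i\equiv j+1$. Moreover, with $z^\pm=[x^\pm_{j-1},x^\pm_j]$,
\begin{gather}
[J_j,x^\pm_j]=\pm\Big(X^\pm_j+\frac{\sigma_j}{2}x^\pm_j\Big),\qquad[J_{j+1},x^\pm_j]=\mp\Big(X^\pm_j-\frac{\sigma_{j+1}}{2}x^\pm_j\Big),\label{J1}\\
[J_j,z^\pm]=-\frac{\sigma_j}{2}\big(\{x^\pm_{j-1},x^\pm_j\}\mp z^\pm\big),\label{J2}\\
[X^+_j,x^-_j]+\frac12h_j^2\in\sigma_jJ_j-\sigma_{j+1}J_{j+1}+\mathbb{C}.\label{J3}
\end{gather}
\end{Claim}
\begin{proof}
Write $j'=j+1$. Claim~\ref{C1} with $\{b,c\}=\{j,j'\}$ gives the first assertion, and also
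\begin{align*}
[D_j,x^+_j]&=S^{j'}_{jj'}+\sigma_jK_jx^+_j,\\
[D_{j'},x^+_j]&=-S^{j'}_{jj'}+\alpha s_jx^+_j-\sigma_{j'}K_{j'}x^+_j,\\
[D_j,x^-_j]&=-\sigma_jS^{j'}_{j'j}+(l-1)\alpha s_jx^-_j-\sigma_jx^-_jK_j,\\
[D_{j'},x^-_j]&=\sigma_jS^{j'}_{j'j}-l\alpha s_jx^-_j+\sigma_{j'}x^-_jK_{j'}.
\end{align*}
If $[K,x]=\lambda x$ with $\lambda=\pm1$, then $\frac12[K^2,x]=\lambda Kx-\frac12x=\lambda xK+\frac12x$. This turns the four identities into \eqref{J1}.

We have $z^+=\E_{j-1,j+1}$ and $z^-=-\sigma_{j-1}\sigma_j\E_{j+1,j-1}$, and both commute with $K_j$. In Claim~\ref{C1} only the term $p=j$ survives. It gives $[J_j,z^+]=-\sigma_jx^+_jx^+_{j-1}$ and $[J_j,z^-]=-\sigma_jx^-_{j-1}x^-_j$. As adjacent nodes are not both odd, this is \eqref{J2}.

For \eqref{J3} we work modulo scalars and put $\eta=\sigma_j\sigma_{j'}$. Lemma~\ref{ET} gives
\begin{align*}
[\E_{j'j},\T_{jj'}]&=\T_{j'j'}-\eta\T_{jj}-(l-1)\alpha s_jK_{j'},\\
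\Big[\E_{j'j},\sum_{a\leq j}\sigma_a\E_{ja}\E_{aj'}\Big]&=Q_{j'}-\eta(Q_j+\sigma_jK_j^2)\\
&\quad+\sigma_j\Big(\sum_{a\equiv j,\ a\leq j}-\sum_{a\equiv j,\ a<j}\Big)\E_{ja}\E_{a+1,j'}-\eta l\alpha s_jK_j,
\end{align*}
where the terms are grouped as in (i)--(iii) above. The difference of the two sums is $K_jK_{j'}$. Hence $[S^{j'}_{jj'},x^-_j]=-\sigma_{j'}[\E_{j'j},S^{j'}_{jj'}]$ equals
\begin{equation*}
\sigma_jD_j-\sigma_{j'}D_{j'}-K_j^2+\eta K_jK_{j'}-\alpha s_j\big(l\sigma_jK_j-(l-1)\sigma_{j'}K_{j'}\big).
\end{equation*}
Adding $\alpha\nu(j)h_j+\frac12h_j^2$ gives $\sigma_jJ_j-\sigma_{j'}J_{j'}$.
\end{proof}

We now check the relations. Note that $\frac{\ve_1+\ve_2}{2}=-\frac12$ and $\frac{\ve_1-\ve_2}{2}=\ve_1+\frac12$. By \eqref{J3}, for every $i\in\mathbb{Z}$,
\begin{equation}\label{htilde}
\Phi(\tilde h_{i,1})\in\sigma_iJ_i-\sigma_{i+1}J_{i+1}-\ve_1\rho_ih_i+\mathbb{C}.
\end{equation}

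\emph{Relations \eqref{R1}, \eqref{R2}, \eqref{R6} and \eqref{R7}.} The elements $\E_{bc}$, $\T_{bc}$ and $S^q_{bc}$ are eigenvectors of $\ad K_i$ with eigenvalue $\delta(b\equiv i)-\delta(c\equiv i)$. This gives the second relation of \eqref{R2}. Together with Claim~\ref{C2}, it shows that all the $K_i$ and $J_j$ commute, so \eqref{R1} follows from \eqref{htilde}. The other relations in this group hold for the Chevalley generators of $\widehat{\mathfrak{sl}}(m|n)$, and so follow from the first formula of Lemma~\ref{ET}.

\emph{Relation \eqref{R3}.} For $i=j$, apply $\ad J_j$ to $[x^+_j,x^-_j]=h_j$. By \eqref{J1} we get $[X^+_j,x^-_j]=[x^+_j,X^-_j]$, as required.

Let $i\not\equiv j$. Since $N\geq3$, some $q\in\{i,i+1\}$ is congruent to neither $j$ nor $j+1$. Then $J_q$ commutes with $x^+_j$ and $x^-_j$, and by \eqref{J1} the element $X^\pm_i$ is a linear combination of $x^\pm_i$ and $[J_q,x^\pm_i]$. Therefore
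\begin{equation}\label{far}
[x^\pm_i,x]=0\ \Longrightarrow\ [X^\pm_i,x]=0\qquad\text{for }x\in\{x^+_j,x^-_j\},\ i\not\equiv j.
\end{equation}
This gives \eqref{R3} for $i\not\equiv j$.

\emph{Relation \eqref{R4}.} If the two nodes are distinct and not adjacent, both sides vanish. Otherwise, choose representatives with $|i-j|\leq1$, so that $m_{ij}=\rho_i-\rho_j$. In each of the three cases, Claim~\ref{C3} gives
\begin{equation*}
[\sigma_iJ_i-\sigma_{i+1}J_{i+1},x^\pm_j]=\pm a_{ij}\big(X^\pm_j-\tfrac12m_{ij}x^\pm_j\big).
\end{equation*}
By \eqref{htilde}, we obtain $[\Phi(\tilde h_{i,1}),x^\pm_j]=\pm a_{ij}\big(\Phi(x^\pm_{j,1})-(\ve_1+\frac12)m_{ij}x^\pm_j\big)$.

\emph{Relation \eqref{R5}.} For distinct nodes that are not adjacent, use \eqref{far}. For adjacent nodes, the relation is unchanged when $i$ and $j$ are exchanged, so let $i=j-1$. By \eqref{J1},
\begin{equation*}
[J_j,z^\pm]=\mp\big([X^\pm_i,x^\pm_j]-[x^\pm_i,X^\pm_j]\big)\pm\sigma_jz^\pm.
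\end{equation*}
Comparing this with \eqref{J2}, we find
\begin{equation*}
[\Phi(x^\pm_{i,1}),x^\pm_j]-[x^\pm_i,\Phi(x^\pm_{j,1})]=\pm\frac{\sigma_j}{2}\{x^\pm_i,x^\pm_j\}+\sigma_j\Big(\ve_1+\frac12\Big)z^\pm.
\end{equation*}
This is \eqref{R5}, since $a_{ij}=m_{ij}=-\sigma_j$.

Finally, let $i=j$. At an odd node both sides of \eqref{R5} are zero. At an even node we have $[x^\pm_j,z^\pm]=0$. Applying $\ad J_j$ and using \eqref{J1} and \eqref{J2}, we get
\begin{equation*}
[X^\pm_j,z^\pm]=\mp\sigma_jz^\pm x^\pm_j.
\end{equation*}
The operator $\ad x^\mp_{j-1}$ kills $x^\pm_j$, and by \eqref{far} it kills $X^\pm_j$. It sends $z^\pm$ to a nonzero multiple of $x^\pm_j$. Hence $[X^\pm_j,x^\pm_j]=\mp\sigma_j(x^\pm_j)^2$. This is \eqref{R5}, since $a_{jj}=2\sigma_j$.
\end{proof}

The next theorem completes the proof of Theorem~\ref{t1}.

\begin{Theorem}\label{Main2}
If $\alpha\neq0$, the image of $\Phi$ is dense in $\mathcal{U}(\W)$.
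\end{Theorem}
\begin{proof}
The image is a graded subalgebra, and so is its degreewise closure $\mathcal{B}$. The $e_{j,j+1}$ and $e_{j+1,j}$ generate $\mathfrak{sl}(m|n)[t^{\pm1}]$, so $\mathcal{B}$ contains $\E(\mathfrak{sl}(m|n)[t^{\pm1}])$. By \eqref{htilde}, it contains $\sigma_jJ_j-\sigma_{j+1}J_{j+1}$ for every $j\in\mathbb{Z}$. The sum of $N$ consecutive such elements is $\sigma_j(J_j-J_{j+N})=-\alpha\sigma_jK_j$. Hence all the $K_j$ lie in $\mathcal{B}$, and so does $D_1-D_2$.

Let $i,b\in\{1,2\}$ and $s\neq0$, and apply Claim~\ref{C1} with $c=b+sN$. The right hand side is a multiple of $\E_{bc}=E_{bb}(s)$ plus a finite combination of products $\E_{ba}\E_{ac}$. The products with $a\not\equiv b$ lie in $\mathcal{B}$. Those with $a\equiv b$ occur only if $i=b$, and then they telescope to $K_b\E_{bc}-\E_{bc}K_b=0$. Thus
\begin{equation*}
[D_i,E_{bb}(s)]\in s(1+\alpha\delta_{ib})E_{bb}(s)+\mathcal{B},
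\end{equation*}
and consequently
\begin{equation*}
[D_1-D_2,E_{11}(s)-E_{22}(s)]\in s\alpha\big(E_{11}(s)+E_{22}(s)\big)+\mathcal{B}.
\end{equation*}
The left hand side lies in $\mathcal{B}$, and $\str(e_{11}+e_{22})\neq0$. So $\mathcal{B}$ contains all of $\E(\g[t^{\pm1}])$.

It follows that $\mathcal{B}$ contains the $Q_i$, and hence $\T_{11}-\T_{22}$. By Lemma~\ref{ET}, the set of $y\in\g[t^{\pm1}]$ with $\T(y)\in\mathcal{B}$ is a Lie ideal. It contains $e_{11}-e_{22}$, so it contains $\mathfrak{sl}(m|n)[t^{\pm1}]$.

By \eqref{B2}, the vectors of $\W$ all of whose modes lie in $\mathcal{B}$ form a vertex subalgebra. We have shown that it contains $E(\g)$ and $T(\mathfrak{sl}(m|n))$, so it equals $\W$ by Theorem~\ref{Gen}. Therefore $\mathcal{B}=\mathcal{U}(\W)$.
\end{proof}

\begin{Remark}
For $l=1$ we have $T=0$, and Theorem~\ref{Gen} and Lemma~\ref{TT} are trivial. This section then proves the existence of the evaluation map (\cite{Gu}, \cite{K1}, \cite{U2}) and the density of its image (\cite{K2}, \cite{U3}), in the normalization $\ve_1+\ve_2=-1$.
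\end{Remark}

\end{document}
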